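# A short proof of consistent dynamic clustering in heterophilic stochastic block models

Claude

*Autonomous unpublished manuscript*

**Abstract.** We consider a sequence of sparse stochastic block models in which nodes switch communities at random times. Lin & Lei (2024) bounded the misclustering rate of spectral clustering applied to a local, debiased sum of squared adjacency matrices. Their proof rests on a five-term decomposition and on concentration inequalities for matrix-valued quadratic forms obtained by decoupling. We give a short, self-contained proof. The debiased square of an adjacency matrix has non-negative entries, so its matrix moments are bounded by the moments of one scalar, the number of two-step paths leaving a node of an Erdős–Rényi graph. The bias caused by switching nodes is bounded entry by entry. The resulting bound is non-asymptotic, holds for every bandwidth, and is slightly stronger than the original.

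*Keywords:* Matrix concentration; network analysis; non-negative matrix; spectral clustering; time-varying model.

## 1. Introduction

When a network is recorded repeatedly, a basic question is which nodes belong together at each time. Individual snapshots are often too sparse to answer it, so neighbouring snapshots must be pooled. Pooling raises two difficulties. Nodes may change communities within the pooled window, and adding a homophilic network to a heterophilic one can cancel the signal.

Several works study this question for stochastic block models (Holland et al., 1983). Pensky & Zhang (2019) and Keriven & Vaiter (2022) average adjacency matrices over time, which requires the connectivity to evolve regularly. Lei & Lin (2023) avoid cancellation in multi-layer networks by summing the squared adjacency matrices and deleting the diagonal. They also allow memberships to deviate from a common partition. Lin & Lei (2024) localize this sum in time to obtain the kernel debiased sum-of-squares estimator, KD-SoS. Their main result, Theorem 1, bounds its error when memberships follow Poisson processes and expected degrees are bounded.

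The existing proof has two layers. Lin & Lei (2024) split the aggregated matrix into five terms and use four auxiliary lemmata to follow the community subspace through time. They then import bounds for three of the terms from Lei & Lin (2023). Those bounds require concentration inequalities for linear forms with matrix coefficients and for matrix-valued $U$-statistics, the latter through decoupling (de la Peña & Montgomery-Smith, 1995). Later work such as Su et al. (2023) uses the same tools.

The closest alternative we know is that of Ndaoud et al. (2022), who apply the moment form of the matrix Bernstein inequality to a Gram matrix with its diagonal removed. They bound the moments by a combinatorial expansion and use the independence of columns, which a symmetric adjacency matrix lacks. Välimaa & Leskelä (2025) use the row sums of such a Gram matrix to trim it, which changes the estimator.

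The main contribution of this paper is a proof that needs no decoupling, truncation or enumeration of walks. Like Ndaoud et al. (2022), we bound matrix moments, but we never centre the adjacency matrices. Every entry then stays non-negative, and we may raise all edge probabilities to their maximum. Symmetry of the resulting Erdős–Rényi graph and a classical inequality for non-negative matrices (London, 1966; Hoffman, 1967) reduce all the matrix moments to one binomial calculation. Apart from textbook facts, the only result we quote is the trace inequality behind the matrix Bernstein inequality (Tropp, 2012).

Our second contribution is a choice of signal matrix that makes both its eigengap and its bias immediate. This replaces the subspace perturbation lemmata and removes a prefactor from the bound. We also make explicit one step that Lin & Lei (2024) leave implicit: their eigenvalue assumption concerns time integrals, and must be read as applying to the networks actually pooled. Remark 1 shows that their statement is false otherwise.

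## 2. Dynamic stochastic block model

There are $n$ nodes and $K$ communities. At time $s\in[0,1]$, node $i$ belongs to community $m_i^{(s)}$. Let $M^{(s)}\in\{0,1\}^{n\times K}$ be the corresponding one-hot membership matrix, and let $\Delta^{(s)}=(M^{(s)})^\top M^{(s)}$ be the diagonal matrix of community sizes $n_k^{(s)}$. The connectivity matrices $B^{(s)}\in[0,1]^{K\times K}$ are symmetric and deterministic, and $\rho_n\in(0,1)$ is a density parameter.

We observe symmetric adjacency matrices $A^{(s)}$ with zero diagonal at the times $s\in\mathcal T=\{1/T,2/T,\ldots,1\}$. Given the membership paths, the entries
$$
A^{(s)}_{ij}\sim\mathrm{Bernoulli}\big\{\rho_n B^{(s)}(m_i^{(s)},m_j^{(s)})\big\}\qquad(i<j,\ s\in\mathcal T)
$$
are independent. The loss $L(M,M')$ is the proportion of nodes on which two membership matrices disagree, minimized over permutations of the labels.

We write $\|\cdot\|$ and $\|\cdot\|_F$ for the operator and Frobenius norms, $\preceq$ for the semidefinite order, and $1_n$ for the vector of ones. Throughout, $d=n\rho_n$.

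## 3. Debiased smoothing and its error

### 3.1. Estimator

Fix a time $t\in\mathcal T$ and a bandwidth $r\in[0,1]$. Let $\mathcal S=\mathcal T\cap[t-r,t+r]$ and $N=|\mathcal S|$. Then $N\ge\min(\lfloor rT\rfloor+1,T)\ge rT$. With $D^{(s)}$ the diagonal matrix of degrees of $A^{(s)}$, define
$$
Z=\sum_{s\in\mathcal S}\big\{(A^{(s)})^2-D^{(s)}\big\}.
$$
Let $\hat U\in\mathbb R^{n\times K}$ contain orthonormal eigenvectors for the $K$ largest eigenvalues of $Z$. KD-SoS obtains $\hat M^{(t)}$ by $K$-means on the rows of $\hat U$. That is, it minimizes $\|M\Gamma-\hat U\|_F$ over membership matrices $M$ and centres $\Gamma\in\mathbb R^{K\times K}$. Its subsequent alignment across time only permutes labels, and so does not affect the loss.

### 3.2. Bias and variance of the aggregated matrix

Let $\bar Z$ be the expectation of $Z$ given the membership paths. Off the diagonal, $Z_{ij}$ counts the two-step paths from $i$ to $j$. We define the signal by fixing the labels of the two endpoints at time $t$, while the middle node keeps its current label:
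$$
G=\rho_n^2\,M^{(t)}\Big(\sum_{s\in\mathcal S}B^{(s)}\Delta^{(s)}B^{(s)}\Big)(M^{(t)})^\top .
$$
The error $Z-G$ is the sum of a bias term $\bar Z-G$ and a variance term $Z-\bar Z$. Let $\Pi=M^{(t)}(\Delta^{(t)})^{-1}(M^{(t)})^\top$ be the projection onto the column space of $M^{(t)}$. Let $H$ be the number of nodes whose membership is not constant on $\mathcal S$, and put
$$
\lambda=\lambda_{\min}\Big\{\frac1N\sum_{s\in\mathcal S}(B^{(s)})^2\Big\}.
$$

**Lemma 1** (Signal and bias). *Suppose that $n_k^{(s)}\ge n/(c_2K)$ for all $k$ and all $s\in\mathcal S$. Then*
$$
G=\Pi G\Pi\succeq\frac{\lambda Nd^2}{(c_2K)^2}\,\Pi,\qquad
\|\bar Z-G\|\le Nd^2\Big\{\frac3n+2\Big(\frac Hn\Big)^{1/2}\Big\}.
$$

The variance term is the main difficulty, and its bound uses no block structure. For $c_1>0$, define
$$
\kappa=c_1^{-2}\big[\exp\{c_1(e^{7c_1}-1)\}-1\big]\ge7 .
$$

**Lemma 2** (Variance). *Let $A_1,\ldots,A_N$ be the adjacency matrices of independent random graphs on $n$ nodes, with degree matrices $D_1,\ldots,D_N$. Suppose that each graph has independent edges of probability at most $\rho_n$, and that $d=n\rho_n\le c_1$. Then $Z=\sum_s(A_s^2-D_s)$ satisfies, for $0<x\le Nd^2$,*
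$$
\mathbb P\big\{\|Z-\mathbb EZ\|\ge(\kappa+1)(Nd^2x)^{1/2}\big\}\le2ne^{-x}.
$$

### 3.3. Consistency of the estimated communities

We work under the assumptions of Lin & Lei (2024).

**Assumption 1** (Asymptotic regime). The integers $n,T\ge3$ grow with $T\log(T)/n\to0$, the number $K$ is fixed, and $n\rho_n\le c_1$ for a constant $c_1$.

**Assumption 2** (Poisson switching). Nodes change communities at the points of independent Poisson processes of rate $\gamma\ge0$. The destinations are unrestricted.

**Assumption 3** (Community sizes). For a constant $c_2\ge1$, with probability at least $1-\epsilon_{c_2,n}$, we have $n/(c_2K)\le n_k^{(s)}\le c_2n/K$ for all $k$ and all $s\in\mathcal T$. Here $\epsilon_{c_2,n}\to0$.

**Assumption 4** (Aggregated connectivity). For some $\delta>0$, the constant
$$
c_\delta=\inf_{t_2-t_1\ge2\delta}\lambda_{\min}\Big\{\frac1{t_2-t_1}\int_{t_1}^{t_2}(B^{(s)})^2\,ds\Big\}
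$$
is positive, and this bound carries over to the pooled networks, in that $\lambda\ge c_\delta/2$.

**Remark 1** (The last clause of Assumption 4). This clause is not printed in Lin & Lei (2024). Their proof uses it when bounding the signal from below by a multiple of $Nd^2$. Any fixed fraction could replace $1/2$, but the clause cannot be dropped.

To see this, take $K=2$, $t=1$, $\gamma=0$, $d=1$, $T=\lfloor n^{1/2}\rfloor$ and fixed $0<r<2\delta\le1$. Let $B^{(s)}=0$ for $s\ge1-r$ and $B^{(s)}=I$ otherwise. Then $c_\delta=1-r/(2\delta)>0$, and the bound (2) below tends to zero. Yet $Z=0$ whatever the memberships are.

The clause follows from the integral condition when the window $J=[t-r,t+r]\cap[0,1]$ has length at least $2\delta$ and $B^{(s)}$ is mildly regular. Put $f(s)=(B^{(s)})^2$ and $V_T=\sum_{s\in\mathcal T}\sup_{s-1/T<u\le s}\|f(u)-f(s)\|$. The cells $(s-1/T,s]$ with $s\in\mathcal S$ cover $J$ except for a set of length at most $1/T$. Also, $T|J|\ge N-1$ and $0\preceq f\preceq K^2I$. Hence
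$$
\sum_{s\in\mathcal S}f(s)\succeq T\int_Jf-(K^2+V_T)I,\qquad\text{so}\qquad\lambda\ge c_\delta-\frac{2K^2+V_T}{N}.
$$
For fixed $\delta$ and a Riemann integrable path, $V_T=o(T)$ and $N\ge\delta T$, so the clause holds for large $T$. For a path of bounded variation, $V_T=O(1)$, so $\delta$ may also shrink, provided that $N\to\infty$ and $c_\delta$ stays bounded away from zero.

Our theorem displays the dependence on $\lambda$, and therefore needs no assumption on the connectivity matrices.

**Theorem 1.** *Suppose that Assumptions 1–3 hold, and let $C=144(\kappa+1)^2c_2^6K^5$. For every $t\in\mathcal T$, $r\in[0,1]$ and $x\ge1$, with probability at least $1-(2n+1)e^{-x}-\epsilon_{c_2,n}$,*
$$
L(M^{(t)},\hat M^{(t)})\le\frac{C}{\lambda^2}\Big(\gamma r+\frac xn+\frac1{n^2}+\frac{x}{Nn^2\rho_n^2}\Big).\tag{1}
$$
*The right-hand side is read as infinite when $\lambda=0$.*

Write $(a)_+=\max(a,0)$.

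**Corollary 1** (Theorem 1 of Lin & Lei, 2024). *Suppose that Assumptions 1–4 hold. There is a constant $c$, depending only on $c_1$, $c_2$, $c_\delta$ and $K$, such that at any given $t\in\mathcal T$,*
$$
L(M^{(t)},\hat M^{(t)})\le\frac{c}{[1-\{\gamma r+\log(n)/n\}^{1/2}]_+^2}\Big\{\gamma r+\frac{\log n}{n}+\frac1{n^2}+\frac{\log(rT+n)}{rTn^2\rho_n^2}\Big\}\tag{2}
$$
*with probability at least $1-O\{(rT+n)^{-1}\}-\epsilon_{c_2,n}$.*

**Remark 2** (Comparison with the original statement). Lin & Lei (2024) also require $(rT+1)^{1/2}n\rho_n\ge c_3\log^{1/2}(rT+n+1)$, which we do not use. Theorem 1 shows that the prefactor in (2) can be replaced by $c$. Taking $x=3\log n$ and a union bound gives (1) at all times simultaneously, with probability at least $1-O(1/n)-\epsilon_{c_2,n}$, because the event in Assumption 3 is the same for every $t$.

## 4. Discussion

Centring an adjacency matrix is the usual first step in analysing it, but it destroys the non-negativity on which our argument depends. Keeping the matrix uncentred lets us treat each network as one summand, so the dependence among its two-step paths never has to be removed. The argument also covers static multi-layer networks. Setting $H=0$ and $x=2\log(N+n)$ in (A3) below recovers the rate in Theorem 1 of Lei & Lin (2023).

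The proof is designed for bounded expected degrees, as is the original theorem. We have not optimized $\kappa$, which grows quickly with $c_1$. Sharp rates for diverging degrees would require a finer moment bound.

## Appendix. Proofs

### A.1. Proofs of the main results

We use two elementary facts. If $|X_{ij}|\le X'_{ij}$ for all $i,j$, then $\|X\|\le\|X'\|$. The norm of a symmetric matrix with non-negative entries is at most its largest row sum.

We also quote Lemma 3.4 of Tropp (2012): for finitely many independent, bounded, random symmetric matrices $X_j$ of the same size,
$$
\mathbb E\operatorname{tr}\exp\Big(\sum_jX_j\Big)\le\operatorname{tr}\exp\Big(\sum_j\log\mathbb Ee^{X_j}\Big).\tag{A1}
$$

**Proof of Lemma 1.** The identity $G=\Pi G\Pi$ follows from $\Pi M^{(t)}=M^{(t)}$. Since $\Delta^{(s)}\succeq\{n/(c_2K)\}I$ for $s\in\mathcal S$,
$$
\sum_{s\in\mathcal S}B^{(s)}\Delta^{(s)}B^{(s)}\succeq\frac{nN\lambda}{c_2K}\,I,\qquad M^{(t)}(M^{(t)})^\top\succeq\frac{n}{c_2K}\,\Pi .
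$$
These two inequalities give the lower bound on $G$.

For the bias, $\bar Z$ has zero diagonal, and
$$
\begin{aligned}
\bar Z_{ij}&=\rho_n^2\sum_{s\in\mathcal S}\sum_{k\ne i,j}B^{(s)}(m_i^{(s)},m_k^{(s)})\,B^{(s)}(m_k^{(s)},m_j^{(s)})\qquad(i\ne j),\\
G_{ij}&=\rho_n^2\sum_{s\in\mathcal S}\sum_{k=1}^nB^{(s)}(m_i^{(t)},m_k^{(s)})\,B^{(s)}(m_k^{(s)},m_j^{(t)}).
\end{aligned}
$$
All entries of both matrices lie in $[0,Nn\rho_n^2]$. If $i\neq j$ and both nodes have constant membership on $\mathcal S$, the two sums differ only in the terms $k\in\{i,j\}$, and hence by at most $2N\rho_n^2$. Let $h\in\{0,1\}^n$ indicate the $H$ nodes with non-constant membership. The entries of $\bar Z-G$ are then bounded in absolute value by those of
$$
N\rho_n^2\big\{2\cdot1_n1_n^\top+n(I+h1_n^\top+1_nh^\top)\big\}.
$$
This matrix has norm at most $N\rho_n^2\{3n+2n(nH)^{1/2}\}$, which is the stated bound. $\square$

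**Proof of Lemma 2.** Consider one graph $A$, and let $Y=A^2-D$. This matrix has zero diagonal, and $Y_{ij}=\sum_kA_{ik}A_{kj}$ for $i\ne j$. Its entries are therefore non-negative, and can only increase when edges are added. Couple $A$ with an Erdős–Rényi graph $A'\ge A$ of edge probability $\rho_n$. Let $Y'$ be the matrix built in the same way from $A'$, with row sums $w_1,\ldots,w_n$.

*Reduction to a scalar.* For every integer $p\ge2$, we have $0\le\mathbb EY^p\le\mathbb E(Y')^p$ entrywise. The law of $A'$ is invariant under relabelling of the nodes, so all rows of $\mathbb E(Y')^p$ have the same sum. Together with Lemma 3 below, this gives
$$
\|\mathbb EY^p\|\le\frac1n\,\mathbb E\big\{1_n^\top(Y')^p1_n\big\}\le\frac1n\sum_{i=1}^n\mathbb Ew_i^p=\mathbb Ew_1^p .\tag{A2}
$$

*The scalar bound.* The variable $w_1$ counts the two-step paths in $A'$ from node 1 to another node. Condition on the edges at node 1, and let $q$ be its degree. The second edge of such a path avoids node 1 and touches one of its neighbours. There are at most $qn$ candidate edges, each is present independently with probability $\rho_n$, and each lies on at most two of the paths. Hence the conditional expectation of $e^{w_1}$ is at most $\{1+\rho_n(e^2-1)\}^{qn}\le e^{7dq}$. Since $q$ is binomial with mean at most $d$,
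$$
\mathbb Ee^{w_1}-1\le\exp\{d(e^{7d}-1)\}-1\le\kappa d^2 .
$$
The last step holds because the middle expression is a power series in $d$ with non-negative coefficients and first term $7d^2$, and $d\le c_1$.

*Summing over the graphs.* Let $|\theta|\le1$. Expanding the exponential and using (A2),
$$
\big\|\mathbb Ee^{\theta Y}-I-\theta\,\mathbb EY\big\|\le\theta^2\sum_{p\ge2}\frac{\mathbb Ew_1^p}{p!}\le\kappa d^2\theta^2 .
$$
As $\log X\preceq X-I$ for positive definite $X$, it follows that $\log\mathbb Ee^{\theta Y}\preceq\theta\,\mathbb EY+\kappa d^2\theta^2I$. Apply (A1) to the $N$ matrices $\theta(A_s^2-D_s)$ and the constant matrix $-\theta\,\mathbb EZ$. The linear terms cancel. Since the trace exponential is monotone in the semidefinite order,
$$
\mathbb E\operatorname{tr}e^{\theta(Z-\mathbb EZ)}\le n\exp(\kappa Nd^2\theta^2).
$$
Take $\theta=\{x/(Nd^2)\}^{1/2}\le1$, and add the bounds for $\theta$ and $-\theta$. This gives $\mathbb E\exp(\theta\|Z-\mathbb EZ\|)\le2ne^{\kappa x}$, and Markov's inequality completes the proof. $\square$

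**Proof of Theorem 1.** We may assume $\lambda>0$. We may also assume $x\le Nd^2$, since otherwise $\lambda\le K^2$ makes the right-hand side of (1) larger than one.

Apply Lemma 2 conditionally on the membership paths. With probability at least $1-2ne^{-x}-\epsilon_{c_2,n}$, both the deviation bound of that lemma and the event in Assumption 3 hold. Lemma 1 then gives
$$
\frac{\|Z-G\|}{Nd^2}\le\frac3n+2\Big(\frac Hn\Big)^{1/2}+(\kappa+1)\Big(\frac{x}{Nd^2}\Big)^{1/2}.
$$
Now use Lemma 4 below, with $g=\lambda Nd^2/(c_2K)^2$ and $n_{\max}/n_{\min}\le c_2^2$. Bounding the square of the three-term sum by three times the sum of squares,
$$
L(M^{(t)},\hat M^{(t)})\le\frac{144c_2^6K^5}{\lambda^2}\Big\{\frac9{n^2}+\frac{4H}n+\frac{(\kappa+1)^2x}{Nd^2}\Big\}.\tag{A3}
$$

By Assumption 2, nodes switch within $[t-r,t+r]$ independently, each with probability at most $2\gamma r$. Thus $\mathbb Ee^H\le\exp\{2(e-1)n\gamma r\}\le e^{4n\gamma r}$, and $H\le4n\gamma r+x$ except with probability $e^{-x}$. Substituting this into (A3) and using $(\kappa+1)^2\ge16$ proves (1). $\square$

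**Proof of Corollary 1.** Take $x=2\log n$ in Theorem 1. Then $(2n+1)e^{-x}\le3/n$, which is $O\{(rT+n)^{-1}\}$ because $T=o(n)$. We have $N\ge rT$, $\log n\le\log(rT+n)$ and $\lambda\ge c_\delta/2$, and the denominator of the prefactor in (2) is at most one. Hence (2) holds with $c=8C/c_\delta^2$. $\square$

### A.2. Helper lemmata

Both lemmata are known, and we include their proofs for completeness. The first was conjectured by London (1966) and proved by Hoffman (1967); see Fiol & Garriga (2009) for the version for graphs.

**Lemma 3.** *Let $Y$ be a symmetric $n\times n$ matrix with non-negative entries and row sums $w_1,\ldots,w_n$. Then $1_n^\top Y^p1_n\le\sum_iw_i^p$ for every integer $p\ge2$.*

*Proof.* After deleting zero rows and columns, we may assume that every $w_i>0$. Let $\sigma=\sum_iw_i$. Let $\xi_0,\xi_1,\ldots$ be the Markov chain with initial law $w_i/\sigma$ and transition probabilities $Y_{ij}/w_i$. It is stationary because $Y$ is symmetric. The path $(i_0,\ldots,i_p)$ has probability $Y_{i_0i_1}\cdots Y_{i_{p-1}i_p}/(\sigma w_{i_1}\cdots w_{i_{p-1}})$. By Hölder's inequality and stationarity,
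$$
1_n^\top Y^p1_n=\sigma\,\mathbb E(w_{\xi_1}\cdots w_{\xi_{p-1}})\le\sigma\,\mathbb Ew_{\xi_0}^{p-1}=\sum_iw_i^p.\qquad\square
$$

The second lemma combines the perturbation argument of Davis & Kahan (1970) with the analysis of $K$-means in Lei & Rinaldo (2015, Lemma 5.3).

**Lemma 4.** *Suppose that the communities at time $t$ have sizes between $n_{\min}>0$ and $n_{\max}$, and that $G=\Pi G\Pi\succeq g\Pi$ with $g>0$. Then*
$$
L(M^{(t)},\hat M^{(t)})\le48K\,\frac{n_{\max}}{n_{\min}}\,\frac{\|Z-G\|^2}{g^2}.
$$

*Proof.* Put $\tau=\|Z-G\|$ and $\hat\Pi=\hat U\hat U^\top$. The matrix $G$ is positive semidefinite of rank $K$. By Weyl's inequality, all eigenvalues of $Z$ other than the $K$ largest lie in $[-\tau,\tau]$. Hence $\|(I-\hat\Pi)G\|\le\|(I-\hat\Pi)Z\|+\tau\le2\tau$. The pseudoinverse of $G$ satisfies $GG^+=\Pi$ and $\|G^+\|\le1/g$, so
$$
\eta^2:=K-\operatorname{tr}(\Pi\hat\Pi)=\|(I-\hat\Pi)\Pi\|_F^2\le4K\tau^2/g^2 .
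$$
Expanding the squares also gives $\|\Pi\hat U-\hat U\|_F^2=\eta^2$ and $\|\hat\Pi-\Pi\|_F^2=2\eta^2$.

Let $\hat\Gamma$ be the fitted centres, and put $F=\hat M^{(t)}\hat\Gamma\hat U^\top$. The rows of $\Pi\hat U$ are constant on the true communities, so it is a feasible $K$-means fit. Therefore $\|F-\hat\Pi\|_F=\|\hat M^{(t)}\hat\Gamma-\hat U\|_F\le\eta$, and $\|F-\Pi\|_F^2\le(1+2^{1/2})^2\eta^2\le6\eta^2$.

Call a node good if its rows in $F$ and $\Pi$ are at distance less than $(2n_{\max})^{-1/2}$. The number $b$ of other nodes is at most $12n_{\max}\eta^2$. Rows of $\Pi$ from different communities are at distance at least $(2/n_{\max})^{1/2}$, while nodes with the same estimated label have the same row in $F$. Thus good nodes from different communities have different estimated labels.

If $b<n_{\min}$, every community contains a good node. The sets of labels given to the good nodes of the $K$ communities are then disjoint and non-empty, so each is a singleton. A single permutation therefore labels all good nodes correctly, and the loss is at most $b/n$. If $b\ge n_{\min}$, the loss is at most $1\le b/n_{\min}$. In both cases it is at most $b/n_{\min}\le12\eta^2n_{\max}/n_{\min}$, which proves the lemma. $\square$
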